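\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Hamiltonian Codes of Graphs without\\ Perfect 1-Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider families of graphs on $n$ labeled vertices in which the symmetric
difference of any two members contains a Hamiltonian cycle. Alon, Gujgiczer,
K\"orner, Milojevi\'c and Simonyi proved that the largest such family has
$2^{n-2}$ members whenever $K_n$ has a perfect $1$-factorization. We prove this
formula unconditionally for every even $n\ge4$ and for every $n\ge35$, and we show
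that it is false for $n=5$. The corresponding formula $2^{n-1}$ for Hamiltonian
paths holds for every odd $n\ge3$ and every $n\ge34$, and for large $n$ the path
can be replaced by any spanning tree of bounded degree. For $2$-connectivity we
show that the answer is $2^{n-2}$ for all $n\ge3$ except $n=5$. We also determine
the size of the largest linear families for $3$- and $4$-connectivity for all
large $n$. The main tool is a space of trace forms of a binary field, written in a
random basis.
\end{abstract}

\section{Introduction}

A binary code asks its words to differ in many coordinates. When the coordinates
are the edges of a complete graph, one can ask instead that they differ on a
subgraph of a given shape. The systematic study of such codes was started by Alon,
Gujgiczer, K\"orner, Milojevi\'c and Simonyi \cite{AGKMS}; see \cite{survey} for a
survey.

We use their notation. For graphs $G,G'$ on $[n]=\{1,\dots,n\}$, the edges of
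$G\oplus G'$ are those lying in exactly one of $G$ and $G'$. Given a graph class
$\F$, a family of graphs on $[n]$ is \emph{$\F$-good} if $G\oplus G'\in\F$ for any
two distinct members, and $M_\F(n)$ is the largest size of such a family. A family
is \emph{linear} if it is closed under $\oplus$, and $M^{(\ell)}_\F(n)$ is the
maximum over linear families. The classes of $k$-connected graphs, of graphs with
a Hamiltonian cycle and of graphs with a Hamiltonian path are denoted by
$\F_{kc}$, $\F_{Hc}$ and $\F_{Hp}$.

It is shown in \cite{AGKMS} that
\begin{equation}\label{eq:main}
M_{\F_{Hc}}(n)=2^{n-2}\qquad\hbox{and}\qquad M_{\F_{Hp}}(n-1)=2^{n-2}
\end{equation}
provided that $K_n$ has a perfect $1$-factorization, that is, a partition into
perfect matchings any two of which form a Hamiltonian cycle. Kotzig \cite{Kotzig}
conjectured that such a partition exists for all even $n\ge4$. This is known for
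$n=p+1$ and $n=2p$ with $p$ an odd prime, and for some sporadic values, including
all remaining even $n<64$ \cite{Rosa}. Cheng and Sgueglia \cite{CS} recently
proved an asymptotic version of the conjecture, which yields
$M_{\F_{Hc}}(n)\ge2^{(1-o(1))n}$ for even $n$. For odd $n$ there are no perfect
matchings, and as far as we know even $M_{\F_{2c}}(n)$ was undetermined for every
odd $n>3$.

Our main result, Theorem~\ref{thm:ham}, is that \eqref{eq:main} holds \emph{for
every even $n\ge4$ and for every $n\ge35$}. Some restriction is necessary, since
both formulas fail for $n=5$. The fourteen odd values $7\le n\le33$ remain
undecided. For $2$-connectivity no such gap remains.

The closest earlier constructions concern connected differences inside a host
graph. Alon \cite{Alon} obtained optimal codes in regular expanders by labeling
edges with random vectors. Tian \cite{Tian} did so in $K_{d,d}$ by a first moment
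argument over the conjugates of an irreducible linear operator. Our
Lemma~\ref{lem:construction} can be viewed as a symmetric counterpart of Tian's
argument. It stores the edges at one vertex on the diagonal of a symmetric matrix,
and this lets us put a prescribed linear code on all $n$ stars of $K_n$ at once.

Section~\ref{sec:general} describes this construction. In Section~\ref{sec:global}
we treat connectivity, then Hamiltonicity, and then other spanning subgraphs. The
last of these subsections includes exact answers to a question of Bai, Gao, Ma and
Wu \cite{BGMW}. Section~\ref{sec:open} lists what is left open.

\section{A general construction}\label{sec:general}

All our upper bounds come from the following observation, which is essentially
contained in \cite{AGKMS}.

\begin{lemma}\label{lem:upper}
Suppose that every $n$-vertex graph in $\F$ has minimum degree at least $k\ge1$.
Then the restrictions of the members of an $\F$-good family to the edges at any
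one vertex are distinct, and form a binary code of length $n-1$ and distance at
least $k$. In particular $M_\F(n)\le2^{n-1}$, and $M_\F(n)\le2^{n-2}$ if $k\ge2$.
\end{lemma}

\begin{proof}
The distance between the restrictions of $G$ and $G'$ is the degree of the vertex
in $G\oplus G'$. If $k\ge2$, the words remain distinct after one coordinate is
deleted.
\end{proof}

We now go in the opposite direction, from a code to a family of graphs. Let
$L\subseteq\FF_2^{n-1}$ be a linear code of dimension $d$ whose generator matrix
has nonzero columns $g_1,\dots,g_{n-1}\in\FF_2^d$. The nonzero words of $L$ are
the vectors $(f(g_1),\dots,f(g_{n-1}))$, where $f$ is a nonzero linear functional.
To a symmetric bilinear form $\beta$ on $\FF_2^d$ we assign the graph $G_\beta$ on
$[n]$ in which, for distinct $i,j<n$,
$$
ij\in E(G_\beta)\iff\beta(g_i,g_j)=1,\qquad
in\in E(G_\beta)\iff\beta(g_i,g_i)=1 .
$$
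The map $\beta\mapsto G_\beta$ is linear, and it is injective because the $g_i$
span $\FF_2^d$.

The degree of a vertex $i<n$ is the weight of the word given by the functional
$\beta(g_i,\cdot)$. In characteristic $2$ the map $u\mapsto\beta(u,u)$ is also
linear, and the degree of $n$ is the weight of its word. Call $\beta$
\emph{regular} if it is nondegenerate and not alternating, that is,
$\beta(u,u)=1$ for some $u$. We have shown:
\begin{equation}\label{eq:degrees}
\hbox{if $\beta$ is regular, every degree of $G_\beta$ is the weight of a nonzero
word of $L$.}
\end{equation}
We need two classical facts.

\medskip\noindent
{\bf Theorem on symmetric forms.} (\cite{Albert}, \cite{MacW})
{\it Every regular form on $\FF_2^d$ has an orthonormal basis. The proportion of
nondegenerate forms among the symmetric bilinear forms on $\FF_2^d$ is
$\prod(1-2^{-i})$, where the product is over the odd $i$ with $1\le i\le d$.}

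\begin{lemma}\label{lem:construction}
Let $d\ge6$, and suppose that a uniformly random symmetric bilinear form $\beta$
on $\FF_2^d$ satisfies
$$\Pr[\beta\hbox{ is regular and }G_\beta\notin\F]\le0.4\cdot2^{-d}.$$
Then there is a linear $\F$-good family of $2^d$ graphs of the form $G_\beta$.
\end{lemma}

\begin{proof}
The product above exceeds $0.419$, and a $2^{-d}$ fraction of the symmetric forms
is alternating. So more than a $0.4$ fraction is regular. Hence a uniformly random
regular form has $G_\beta\notin\F$ with probability less than $2^{-d}$.

Identify $\FF_2^d$ with the field of order $2^d$. Choose $\varphi\in GL_d(\FF_2)$
uniformly at random, and for each field element $x$ put
$$\beta_x(u,v)={\rm Tr}\big(x\,\varphi(u)\,\varphi(v)\big).$$
(Spaces of trace forms are standard in the theory of rank-metric codes, cf.\
\cite{Schmidt}.) The form $\beta_x$ depends linearly on $x$. For $x\ne0$ it is
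regular, since the trace is not identically zero and multiplication by a nonzero
element and squaring are bijections of the field.

As $GL_d(\FF_2)$ is transitive on regular forms, each $\beta_x$ with $x\ne0$ is
uniformly distributed among them. By the union bound, some $\varphi$ gives
$G_{\beta_x}\in\F$ for all $2^d-1$ nonzero $x$. The graphs $G_{\beta_x}$ form the
required family.
\end{proof}

A graph is \emph{even} if all its degrees are even. A \emph{random even graph} is
chosen uniformly from the even graphs on $[n]$. For any vertex $w$, each graph on
$[n]\setminus\{w\}$ extends to exactly one even graph. So in a random even graph
the pairs avoiding $w$ are edges independently with probability $1/2$.

\begin{cor}\label{cor:even}
Let $n\ge8$, and suppose that a random even graph $G$ satisfies
$$\Pr[G\hbox{ has no isolated vertex and }G\notin\F]\le1.6\cdot2^{-n}.$$
Then there is a linear $\F$-good family of $2^{n-2}$ even graphs on $[n]$.
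\end{cor}

\begin{proof}
Let $L$ consist of all words of even weight, so that $d=n-2$. Every $G_\beta$ is
even. There are $2^{\binom{n-1}2}$ symmetric forms and equally many even graphs,
so a uniformly random $\beta$ gives a random even graph. By \eqref{eq:degrees},
regular forms give graphs without isolated vertices. Now apply
Lemma~\ref{lem:construction}.
\end{proof}

\section{Global conditions}\label{sec:global}

\subsection{Connectivity}

The first theorem has a direct proof, which does not use
Lemma~\ref{lem:construction}.

\begin{thm}\label{thm:2conn}
For $n\ge3$ we have $M_{\F_{2c}}(n)=2^{n-2}$ if and only if $n\ne5$.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}, and equality for $n=3$ and for even $n$
is proved in \cite{AGKMS}.

Suppose that there is a good family of $8$ graphs on five vertices. A code of
length $4$, distance $2$ and size $8$ is a parity class of the cube, so by
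Lemma~\ref{lem:upper} all symmetric differences are even graphs. Take three
members whose numbers of edges have the same parity. The difference of any two of
them has all degrees in $\{2,4\}$ and an even number of edges, so it has an odd
number of vertices of degree $4$. With one such vertex it consists of two
triangles sharing a vertex, and is not $2$-connected. With three or more it is
$K_5$. But three graphs cannot pairwise differ by $K_5$.

For odd $n\ge7$ we construct by induction a linear family of $2^{n-2}$ even graphs
whose nonempty members are $2$-connected.

For $n=7$ take the vertex set $\mathbb Z_5\cup\{a,b\}$. For $i\in\mathbb Z_5$ let
$C_i$ be the cycle $(a,i,i+1,i+3,i+2,i+4,b)$. The edge joining $a$ and $i$ lies
only in $C_i$, so the $32$ graphs $\bigoplus_{i\in I}C_i$ are distinct. Up to
rotation there are six nonempty proper subsets $I$. For each of them the following
table gives a Hamiltonian cycle of the corresponding graph.
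$$
\begin{array}{c|c||c|c}
\{0\}&a\,0\,1\,3\,2\,4\,b&\{2,3,4\}&a\,b\,2\,1\,0\,3\,4\\
\{0,1\}&a\,0\,b\,4\,3\,2\,1&\{1,3,4\}&a\,b\,2\,4\,0\,1\,3\\
\{0,2\}&a\,2\,4\,b\,1\,3\,0&\{1,2,3,4\}&a\,4\,2\,3\,b\,0\,1
\end{array}
$$
For $I=\mathbb Z_5$ both $a$ and $b$ have degree $6$, so this graph is
$2$-connected too.

Now let $\G$ be such a family on $U\cup\{w\}$, where $|U|=n-1\ge6$ is even. Split
$U$ into nonempty sets $U_0,U_1,U_2$ with $|U_0|$ and $|U_1|$ odd, and replace $w$
by three vertices $w_0,w_1,w_2$. Indices are taken modulo $3$, and
$G(e)\in\FF_2$ indicates whether $e$ is an edge of $G$. For $G\in\G$ and
$t=(t_0,t_1,t_2)\in\FF_2^3$ with $t_0+t_1+t_2=0$, let $G^t$ agree with $G$ on $U$,
and put
$$G^t(uw_i)=G(uw)+t_{i+j}\quad(u\in U_j),\qquad G^t(w_{i-1}w_i)=t_i .$$
The map $(G,t)\mapsto G^t$ is linear and injective, so we get $2^n$ graphs. The
degree parities in $U$ are unchanged. The number of neighbors of $w_i$ in $U$ and
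the number of its other neighbors both have parity $t_i+t_{i+1}$. Thus $G^t$ is
even.

If $t=0$ and $G$ is nonempty, then $G^t$ arises from $G$ by adding two vertices
with the same neighbors as $w$, so it is $2$-connected.

If $t\ne0$ and $G$ is empty, then each vertex of $U$ is joined to exactly two of
the $w_i$, and the classes $U_j$ give all three pairs. So $G^t$ has a $6$-cycle
through $w_0,w_1,w_2$ on which every other vertex has two neighbors. Again it is
$2$-connected.

Finally, let $t\ne0$ and let $G$ be nonempty. The $w_i$ induce a path $P$ on which
every vertex of $U$ has a neighbor, so no vertex of $U$ is a cut vertex. The graph
$G[U]$ is connected, and both ends of $P$ have a neighbor in $U$ because their
degrees are even. So no $w_i$ is a cut vertex either.
\end{proof}

For $3$-connectivity, $M^{(\ell)}_{\F_{3c}}(n)$ is determined in \cite{AGKMS} when
$n+1$ is a power of $2$. We show that for linear families the bound of
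Lemma~\ref{lem:upper} can be attained much more generally.

\begin{thm}\label{thm:kconn}
Fix $k\ge3$ and let $n$ be sufficiently large. Suppose that there is a binary
linear code $L$ of length $n-1$, dimension $d\ge n-\sqrt n$, distance at least $k$
and dual distance at least $3$. Then $M^{(\ell)}_{\F_{kc}}(n)\ge2^d$.
\end{thm}

\begin{proof}
The condition on the dual distance says that the columns $g_i$ are nonzero and
distinct. Let $\beta$ be regular, and suppose that $G_\beta$ is not $k$-connected.
Then there is a partition $[n]=X\cup A\cup B$ with $|X|=k-1$ and
$1\le|A|\le|B|$ such that no edge joins $A$ to $B$. By \eqref{eq:degrees} we have
$|A|\ge2$. For a uniformly random symmetric $\beta$ we bound the probability that
such a partition with $|A|\ge2$ exists. We use that the entries of $\beta$ on and
above the diagonal are independent and uniform in any basis, and that any $m$
columns have rank at least $m-\sqrt n$.

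There are $2^{o(n)}$ partitions with $|A|\le3\sqrt n$. Fix one, and take distinct
$u,u'\in A$ with $u\ne n$. If $u'\ne n$, extend $g_u,g_{u'}$ to a linearly
independent set by at least $n-5\sqrt n$ columns $g_v$ with
$v\in B\setminus\{n\}$. All the values $\beta(g_u,g_v)$ and $\beta(g_{u'},g_v)$
must vanish. If $u'=n$, extend $g_u$ in the same way and use $\beta(g_u,g_v)$ and
$\beta(g_v,g_v)$. In both cases the probability is at most $2^{-2n+10\sqrt n}$.

There are at most $3^n$ partitions with $|A|>3\sqrt n$. A fixed basis chosen among
the columns has at least $2\sqrt n$ indices in $A$ and at least $n/3$ in $B$. So
each such partition has probability at most $2^{-2n^{3/2}/3}$.

The total is $o(2^{-n})$, and Lemma~\ref{lem:construction} applies.
\end{proof}

\begin{cor}
For all sufficiently large $n$,
$$M^{(\ell)}_{\F_{3c}}(n)=2^{n-1-\lceil\log_2n\rceil}\qquad\hbox{and}\qquad
M^{(\ell)}_{\F_{4c}}(n)=2^{n-2-\lceil\log_2(n-1)\rceil}.$$
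\end{cor}

\begin{proof}
By the Hamming bound, codes of length $n-1$ and distance $3$ or $4$ have at most
$2^{n-1}/n$ or $2^{n-2}/(n-1)$ words, respectively. The size of a linear family is
a power of $2$, so the upper bounds follow from Lemma~\ref{lem:upper}.

For the lower bounds we define $L$ by a parity check matrix with $n-1$ distinct
nonzero columns in $\FF_2^r$. For $k=3$ take $r=\lceil\log_2n\rceil$. For $k=4$
take $r=1+\lceil\log_2(n-1)\rceil$ and use only columns of odd weight. Include
among the columns three disjoint bases, chosen greedily from the vectors of odd
weight. Then every nonzero dual word has weight at least $3$, and
Theorem~\ref{thm:kconn} applies.
\end{proof}

\subsection{Hamiltonicity}

\begin{thm}\label{thm:ham}
We have
$$
\begin{array}{ll}
M_{\F_{Hc}}(n)=2^{n-2}&\hbox{for every even $n\ge4$ and every $n\ge35$,}\\[2pt]
M_{\F_{Hp}}(n)=2^{n-1}&\hbox{for every odd $n\ge3$ and every $n\ge34$.}
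\end{array}
$$
In all these cases the maximum is attained by a linear family.
\end{thm}

In view of Corollary~\ref{cor:even}, we must show that an even graph without
isolated vertices is very rarely non-Hamiltonian. The next lemma supplies
obstructions that are easy to count. Its proof combines the argument of Chv\'atal
and Erd\H{o}s \cite{CE} with its familiar variant for cycles through prescribed
vertices, cf.\ \cite{Gould}.

\begin{lemma}\label{lem:obstruction}
Let $G$ be a non-Hamiltonian even graph on $[n]$ without isolated vertices. Then
at least one of the following holds.
\begin{itemize}
\item[{\rm(A)}] For some even $D\ge2$ there is an independent set of $D$ vertices,
each of degree at most $D$.
\item[{\rm(B)}] There is a partition $[n]=K\cup X\cup R$ with $|K|,|R|\ge3$ and
$|X|\ge2$ such that no edge joins $K$ to $R$, and $R$ contains an independent set
$Y$ of size $|X|$.
\item[{\rm(C)}] There is a partition $[n]=K\cup\{w\}\cup R$ with $|K|,|R|\ge2$
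such that no edge joins $K$ to $R$.
\end{itemize}
\end{lemma}

\begin{proof}
All degrees are at least $2$. If $G$ is not $2$-connected, then $G-w$ is
disconnected for some $w$. Each of its components has at least two vertices, which
gives (C).

Assume that $G$ is $2$-connected, and list its vertices as $v_1,\dots,v_n$ in
nondecreasing order of degree. Let $j$ be the largest index for which some cycle
contains $W=\{v_1,\dots,v_{j-1}\}$. Then $3\le j\le n$. Let $C$ be a longest cycle
containing $W$, and orient it. The vertex $v=v_j$ is not on $C$. Let $K$ be its
component in $G-V(C)$.

Suppose first that $|K|\ge3$. Let $X$ be the set of vertices of $C$ with a
neighbor in $K$. By $2$-connectivity $|X|\ge2$. Write $x^+$ for the successor of
$x$ on $C$, and put $Y=\{x^+:x\in X\}$. If $x$ and $x^+$ were both in $X$, we
could replace the edge $xx^+$ by a path through $K$. If $x^+$ and $x'^+$ were
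adjacent for distinct $x,x'\in X$, we could replace $xx^+$ and $x'x'^+$ by the
edge $x^+x'^+$ and a path from $x$ to $x'$ through $K$. Either change gives a
longer cycle containing $W$. So $Y$ is an independent subset of
$R=[n]\setminus(K\cup X)$, and no edge joins $K$ to $R$. If $|R|\ge3$, we have
(B). Otherwise $R=Y$ and $|X|=2$. Then both vertices of $Y$ have all their
neighbors in $X$, and (A) holds with $D=2$.

Now suppose that $|K|\le2$. Let $D$ be the degree of $v$, so that $v$ has at least
$D-1$ neighbors on $C$. For each such neighbor $x$, let $y(x)$ be the first vertex
of $W$ strictly after $x$ on $C$. Since $|W|\ge2$, we have $y(x)\ne x$. The arc
$(x,y(x)]$ contains no neighbor $x'$ of $v$. Indeed, otherwise replacing the arc
from $x$ to $x'$ by the path $xvx'$ would give a cycle containing $W\cup\{v\}$,
contrary to the choice of $j$. Hence these arcs are pairwise disjoint, and the
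vertices $y(x)$ are distinct and not adjacent to $v$.

If $y(x)$ and $y(x')$ were adjacent, we could go from $x$ through $v$ to $x'$,
backwards along $C$ to $y(x)$, over to $y(x')$, and forwards along $C$ to $x$.
This cycle would again contain $W\cup\{v\}$. Thus $v$ and the vertices $y(x)$ form
an independent set of size at least $D$. All of them have degree at most $D$ by
our ordering, so (A) holds.
\end{proof}

\begin{lemma}\label{lem:count}
For $n\ge35$, the probability that a random even graph satisfies {\rm(A)}, {\rm(B)}
or {\rm(C)} is less than $1.2\cdot2^{-n}$.
\end{lemma}

\begin{proof}
We use the union bound. For each configuration we only examine pairs avoiding one
vertex $w$, so these pairs are edges independently with probability $1/2$. In (A)
we take $w$ outside the independent set, in (B) we take $w\in X$, and in (C) it is
the given vertex. By the \emph{contribution} of a set of configurations we mean
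$2^n$ times the sum of their probabilities.

\medskip\noindent{\it Configurations of type {\rm(A)}.}
Put $b=n-D-1$ and $S(b,D)=\sum_{i\le D}\binom bi$. A given $D<n$ contributes at
most
$$T_D(n)=2^n\binom nD2^{-\binom D2}\big(2^{-b}S(b,D)\big)^D .$$

First let $D\ge14$. The convex function $2^{2x}+2^{-9x/4}$ is at most $2$ at $x=0$
and at $x=1/14$, and hence at $x=1/D$. So $z=2^{-17/(4D)}$ satisfies
$(1+z)/2\le2^{-2/D}$, and
$$2^{-b}S(b,D)\le z^{-D}\Big(\frac{1+z}2\Big)^b\le2^{17/4-2b/D}.$$
Together with $\binom nD\le2^{n-1}$ this gives $T_D(n)\le2^{25D/4+1-\binom D2}$.
The exponent is $-5/2$ for $D=14$, it is $-19$ for $D=16$, and from there it drops
by more than $1$ at each step. These values of $D$ contribute less than $0.18$.

Now let $D\le12$. Since $S(b+1,D)=2S(b,D)-\binom bD$, we have
$$Q_D(n):=\frac{T_D(n+1)}{T_D(n)}
=\frac{2(n+1)}{n+1-D}\left(1-\frac{\binom bD}{2S(b,D)}\right)^D.$$
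For $i<D$ the ratio $\binom bi/\binom bD$ decreases with $b$. So both factors of
$Q_D(n)$ decrease with $n$. At $n=35$ the values are as follows.
$$
\begin{array}{r|r|r|r|r|l|l}
D&b&\binom{35}D&\binom bD&S(b,D)&T_D(35)&Q_D(35)\\[2pt]\hline
2&32&595&496&529&<0.16&<0.6\\
4&30&52360&27405&31931&<0.001&<0.3\\
6&28&1623160&376740&499178&<0.001&<0.2\\
8&26&23535820&1562275&2533987&<0.02&<0.2\\
10&24&183579396&1961256&4540386&<0.38&<0.3\\
12&22&834451800&646646&3096514&<0.02&<0.8
\end{array}
$$
Hence $T_D(n)\le T_D(35)$ for all $n\ge35$, and type (A) contributes less than
$0.77$ in total.

\medskip\noindent{\it Configurations of type {\rm(B)}.}
Write $s=|K|$, $r=|R|$ and $k=|X|$. A configuration has probability
$2^{-sr-\binom k2}$. Let $\mu(m,k)=\binom mk\binom{m-k}k$ be the number of ways to
choose $X$ and $Y$ in an $m$-element set. By the multinomial theorem,
$$\sum_k\mu(m,k)2^{-4k}\le\Big(1+\frac14+\frac14\Big)^m=(3/2)^m .$$
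For every integer $k$ we have $7k-\binom k2\le28$. So the configurations with
$s=3$ contribute at most
$$2^n\binom n3\sum_k\mu(n-3,k)\,2^{-3(n-3-k)-\binom k2}
\le2^{31}\binom n3(3/8)^{n-3}.$$
If $s,r\ge4$, then $sr\ge4(n-k-4)$, and after $X$ and $Y$ there are at most
$2^{n-2k}$ choices for $K$. As $6k-\binom k2\le21$, these configurations
contribute at most
$$2^n\sum_k\mu(n,k)\,2^{n-2k-4(n-k-4)-\binom k2}\le2^{37}(3/8)^n .$$
If $r=3$, then $k\le3$. So there are two disjoint $3$-sets such that no edge goes
from the first to the $n-6$ vertices outside both. This event contributes at most
$\binom n3^22^{18-2n}$.

The three bounds decrease for $n\ge35$. At $n=35$ they are less than $0.33$,
$0.001$ and $0.001$.

\medskip\noindent{\it Configurations of type {\rm(C)}.}
We distinguish whether the smaller side has two vertices or more. The contribution
is at most
$$2^nn\left(\binom{n-1}22^{-2(n-3)}+2^{n-1}2^{-3(n-4)}\right)
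\le(32n^3+2^{11}n)2^{-n}<0.001 .$$

Altogether we get less than $0.77+0.33+0.003<1.2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
The upper bounds follow from Lemma~\ref{lem:upper}. For $n\ge35$,
Lemmas~\ref{lem:obstruction} and~\ref{lem:count} verify the hypothesis of
Corollary~\ref{cor:even} for $\F_{Hc}$.

Every even $n$ with $4\le n\le34$ is of the form $p+1$ or $2p$ for an odd prime
$p$, or is $16$ or $28$. In all these cases $K_n$ has a perfect $1$-factorization
\cite{Rosa}. As observed in \cite{AGKMS}, the unions of an even number of its
matchings then form a linear $\F_{Hc}$-good family of size $2^{n-2}$.

For paths, take a linear $\F_{Hc}$-good family of size $2^{n-1}$ on $n+1$
vertices, and delete one fixed vertex from all its members. Every nonempty member
retains a Hamiltonian path, and in particular the members remain distinct.
\end{proof}

Neither formula holds for all $n$.

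\begin{prop}
We have $M_{\F_{Hc}}(5)<8$ and $M_{\F_{Hp}}(4)<8$.
\end{prop}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:2conn}. Suppose that $8$ graphs
on four vertices form an $\F_{Hp}$-good family. By Lemma~\ref{lem:upper}, their
restrictions to any star are all $8$ subsets of that star. So each edge lies in
$16$ of the $28$ pairwise differences, and these have $96$ edges in total.

Every difference has at least $3$ edges. At least $2\binom42=12$ of them have an
even number of edges, and thus at least $4$. Since $12\cdot4+16\cdot3=96$, there
are $12$ differences with four edges, and the other $16$ are paths. Together they
contain at most $12$ vertices of degree $3$. However, each of the four vertices
has degree $3$ in exactly four differences, which gives $16$.
\end{proof}

\subsection{Containing a prescribed spanning subgraph}

Lemma~\ref{lem:count} leaves room to exclude further events of probability
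$o(2^{-n})$.

\begin{lemma}\label{lem:robust}
For every $\eps>0$ and all sufficiently large $n$ there is a linear family of
$2^{n-2}$ graphs on $[n]$ in which every nonempty member is Hamiltonian, has at
most one vertex of degree at most $n/10$, and has more than $|X||Y|/3$ edges
between any two disjoint sets $X,Y$ of size at least $\eps n$.
\end{lemma}

\begin{proof}
The binary entropy of $0.1$ is less than $0.47$. So a random even graph has two
vertices of degree at most $n/10$ with probability
$$O\Big(n^2\big(2^{0.47n}\,2^{-(n-3)}\big)^2\Big)=o(2^{-n}).$$
Even graphs make up a $2^{1-n}$ fraction of all graphs. By Hoeffding's inequality
the last condition therefore fails with probability at most
$2^n3^ne^{-\eps^2n^2/18}=o(2^{-n})$. Now use Lemmas~\ref{lem:obstruction}
and~\ref{lem:count} and Corollary~\ref{cor:even}.
\end{proof}

Let $\G_n$ be the family given by the lemma. Let $\G'_n$ be obtained from
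$\G_{n+1}$ by deleting one fixed vertex. It is a linear family of size $2^{n-1}$
whose nonempty members have Hamiltonian paths.

We write $M_H(n)$ for $M_\F(n)$ when $\F$ consists of the graphs containing a copy
of $H$. One of the problems in \cite{AGKMS} asks for which spanning trees this
quantity is as small as it is for the star. The next theorem shows that all trees
of bounded degree behave exactly like the path.

\begin{thm}\label{thm:bounded}
Fix $\Delta$, let $n$ be sufficiently large, and let $H$ be a graph on $n$
vertices with maximum degree at most $\Delta$.
\begin{itemize}
\item[{\rm(i)}] If $H$ has minimum degree $1$, then $M_H(n)=2^{n-1}$.
\item[{\rm(ii)}] If $H$ has minimum degree $2$, and some vertex of degree $2$ lies
on no cycle of length $3$ or $4$, then $M_H(n)=2^{n-2}$.
\end{itemize}
\end{thm}

A pair of disjoint vertex sets $V,V'$ is \emph{$(\eps,\delta)$-super-regular} if
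two conditions hold. Every vertex of either set is adjacent to more than a
$\delta$ fraction of the other. There are more than $\delta|X||Y|$ edges between
$X\subseteq V$ and $Y\subseteq V'$ whenever $|X|>\eps|V|$ and $|Y|>\eps|V'|$. We
use the following result of Koml\'os, S\'ark\"ozy and Szemer\'edi, in its version
with image restrictions.

\medskip\noindent
{\bf Blow-up Lemma.} (\cite{KSS})
{\it For all $r,\Delta$ and $\delta>0$ there are $\eps,\alpha>0$ with the
following property. Let $V_1,\dots,V_r$ be disjoint vertex sets in a graph $G$,
with sizes differing by at most one, such that all pairs are
$(\eps,\delta)$-super-regular. Let $H'$ have maximum degree at most $\Delta$ and a
proper coloring with classes $W_i$ of size $|V_i|$. Suppose that at most
$\alpha|V_i|$ vertices $x$ of each $W_i$ are given a set $C_x\subseteq V_i$ of
size at least $\delta|V_i|$. Then $H'$ has an embedding in $G$ that maps each
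$W_i$ to $V_i$ and each such $x$ into $C_x$.}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The upper bounds follow from Lemma~\ref{lem:upper}. Take $\eps$ from the Blow-up
Lemma with $r=\Delta+1$ and $\delta=1/20$, and apply Lemma~\ref{lem:robust} with
$\eps/(2r)$. Let $G$ be a nonempty member of $\G'_n$ in case (i), and of $\G_n$ in
case (ii). We show that $G$ contains $H$.

Let $h$ be a leaf of $H$ in case (i), and the given vertex in case (ii). Map $h$
to a vertex $z$ of minimum degree in $G$, and map the one or two neighbors $h_a$
of $h$ to distinct neighbors $z_a$ of $z$. The $h_a$ are not adjacent to each
other. Each vertex of the remaining part $H'$ of $H$ is adjacent to at most one of
them.

By the Hajnal--Szemer\'edi theorem \cite{HS}, $H'$ has a proper coloring with $r$
classes $W_i$ whose sizes differ by at most one. Split the unused vertices of $G$
at random into sets $V_i$ with $|V_i|=|W_i|$. Every vertex of $G$ other than $z$
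has degree greater than $n/10-1$. So, by Hoeffding's inequality, for some split
each of these vertices is adjacent to more than a $1/20$ fraction of every $V_i$.
All pairs $V_i,V_j$ are then $(\eps,1/20)$-super-regular.

For each neighbor $x\in W_i$ of a vertex $h_a$, let $C_x$ be the set of neighbors
of $z_a$ in $V_i$. There are at most $2\Delta$ such vertices $x$, so the Blow-up
Lemma completes the embedding.
\end{proof}

Let $\F_m$ be the class of graphs having a spanning tree with exactly $m$ leaves.
Bai, Gao, Ma and Wu \cite{BGMW} proved that $M_{\F_m}(n)\ge2^{n-2}$ for infinitely
many $n$ and all $3\le m\le\frac{n-1}{12\log_2n}+2$, and they asked for the exact
value.

\begin{thm}
For all sufficiently large $n$ and all $2\le m\le n-31\ln n$ we have
$M_{\F_m}(n)=2^{n-1}$.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Let $G$ be a nonempty member of $\G'_n$.
Its Hamiltonian path is a spanning tree with two leaves.

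All vertices of $G$ but at most one have a closed neighborhood of size more than
$n/10$. With positive probability, $\lceil10\ln n\rceil$ random vertices meet all
these neighborhoods. So $G$ has a dominating set of size at most $10\ln n+2$. If a
dominating set of a connected graph induces a disconnected subgraph, then two of
its components can be joined by adding at most two vertices. Hence $G$ has a
connected dominating set of size at most $31\ln n$, and thus a spanning tree with
at least $n-31\ln n$ leaves.

By a theorem of Schuster \cite{Schuster}, the numbers of leaves of the spanning
trees of a connected graph form an interval of integers. Therefore $G\in\F_m$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:ham} leaves finitely many cases, and our estimates do not reach
them: already $T_{10}(33)>1.6$.

\begin{problem}
Is $M_{\F_{Hc}}(n)=2^{n-2}$ for all odd $n$ with $7\le n\le33$?
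\end{problem}

A positive answer would also settle the remaining cases for paths. It would make
$n=5$ and $n=4$ the only exceptions for cycles and paths, respectively.

Let $A(n,k)$ denote the largest size of a binary code of length $n$ and distance
$k$. Lemma~\ref{lem:upper} gives $M_{\F_{kc}}(n)\le A(n-1,k)$, but our
construction needs a linear code.

\begin{problem}
Is $M_{\F_{kc}}(n)=A(n-1,k)$ for fixed $k\ge3$ and all large $n$? Can the
assumption on the dual distance be dropped from Theorem~\ref{thm:kconn}?
\end{problem}

The condition on short cycles in Theorem~\ref{thm:bounded} is used to place the
vertex of smallest degree. The simplest case that it excludes is the following.

\begin{problem}
What is $M_H(n)$ when $H$ consists of $n/3$ vertex-disjoint triangles?
\end{problem}

\end{document}
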